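# Optimal planar collection of light from nitrogen-vacancy centers in silicon carbide

Claude

*Autonomous unpublished manuscript*

## Abstract

Nanopillars enhance the zero-phonon-line signal of nitrogen-vacancy (NV) centers in 4H-SiC by about 2-fold for axial centers and up to 14-fold for basal ones. This theoretical work determines how much can be gained without lateral patterning, by optimizing over all stacks of transparent dielectric layers. The optimum depends only on the host index $n$, the wavelength $\lambda$, the numerical aperture (NA) and the distance $d$ from the emitter to the nearest interface. For a dipole normal to the layers, the optimal collected rate and collection efficiency are found exactly. For an in-plane dipole they are bracketed, to within 15% at the depths considered. Unit efficiency can be approached if and only if $d\le\lambda/(4\sqrt{n^2-\mathrm{NA}^2})$, which is 128 nm for NV centers at NA = 0.85. Explicit Si/SiO₂ stacks are predicted to enhance the axial lines 19-fold at $d=364$ nm and 34-fold at $d=121$ nm.

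## Introduction

Spin readout and remote entanglement with color centers are limited by the number of photons that leave the crystal. The NV center in 4H-SiC is attractive because it emits near 1.2 μm in a wafer-scale material, but a flat surface passes only a few percent of its light. Norman et al. [1] placed NV ensembles 500 nm deep in nanopillars and collected their emission at NA = 0.85. The axial zero-phonon lines (ZPLs) brightened about 2-fold and the basal ones 8- to 14-fold, compared with simulated gains of up to 8 and 18. Later work traced part of the basal gain to improved excitation [2], and micropillars have given a 4-fold gain [3].

Planar antennas are the main alternative, since they act equally at every lateral position. Efficiencies of 96–99% have been measured or predicted when the effective collection aperture exceeds the host index [4–6]. For SiC this requires a lens of very high index. Without such a lens, the best designs come from numerical searches over a few layers. Silver-coated membranes have predicted gains of up to 87 in diamond [7] and about 34 in SiC [8], with emitters less than 70 nm from a metal. For thicker layers, Benisty et al. [9] estimated extraction by counting Fabry–Pérot resonances. None of these works shows whether some other stack could do much better.

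This paper settles that question for dielectric stacks, with no restriction on the number, thickness or index of the layers. The host material around the emitter imposes a sum rule on the angular emission spectrum. The sum rule bounds the collected light from above and the lost light from below, and one family of mirrors approaches both bounds. The lower bound is a Chebyshev–Markov inequality of the type that Krein developed for Sturm–Liouville problems [10], and it is proved here in the form needed. To my knowledge, the resulting optical optima are new. All numbers are evaluated by hand from the formulas below. No experiment or simulation is reported.

## Modeling of emission collection in planar structures

A *planar antenna of clearance $d$* is a finite stack of laterally infinite, isotropic, nonmagnetic layers between two half-spaces. All permittivities are real and positive. A host of index $n$ fills at least $|z|<d$, with a point dipole at $z=0$. An objective of numerical aperture $A$ lies in the upper half-space, whose index exceeds $A$. We assume $0<A\le0.6n$, which for SiC covers air and oil objectives.

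Measure lengths in units of $\lambda/2\pi n$, so that the clearance is $D=2\pi nd/\lambda$. Let $e(z)$ be the permittivity divided by $n^2$. For in-plane wavenumber $\beta$, put $\xi=1-\beta^2$. The s- and p-polarized fields obey

$$-E''+(1-e)E=\xi E,\qquad -(H'/e)'+(1/e-1)H=\xi H/e. \tag{1}$$

These are self-adjoint eigenvalue problems in $\xi$, with norms $\int E^2dz$ and $\int H^2e^{-1}dz$. In the host, both reduce to $-\psi''=\xi\psi$.

Let $F_v$ and $F_h$ be the emission rates of a normal and an in-plane dipole, divided by the rate in unbounded host. The standard plane-wave expansion [11], written with the outgoing Green functions $\mathcal G_{s,p}(z,z')$ of Eq. (1), is

$$F_v=3\int_0^\infty \mathrm{Im}\,\mathcal G_p\,\beta^3d\beta,\qquad F_h=\frac32\int_0^\infty \mathrm{Im}\,[\mathcal G_s+\partial_z\partial_{z'}\mathcal G_p]\,\beta\,d\beta,$$

evaluated at $z=z'=0$. Expand the Green functions in real orthonormal modes with eigenvalues $\xi_l$, and define the positive measures

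$$\mu_s=\pi\sum_l E_l(0)^2\delta_{\xi_l},\qquad \mu_p=\pi\sum_l H_l(0)^2\delta_{\xi_l},\qquad \nu_p=\pi\sum_l H_l'(0)^2\delta_{\xi_l}.$$

The sums include integrals over the radiation modes. Since $\beta\,d\beta=|d\xi|/2$,

$$F_v=\frac32\int_{\xi<1}(1-\xi)\,d\mu_p,\qquad F_h=\frac34\int_{\xi<1}(d\mu_s+d\nu_p). \tag{2}$$

In unbounded host, with $\xi=x^2$, one has $d\mu=dx$ and $d\nu=x^2dx$, so both rates equal 1. A dipole at angle $\vartheta$ to the normal combines the two cases with weights $\cos^2\vartheta$ and $\sin^2\vartheta$.

The objective accepts only the window

$$W=[\xi_c,1],\qquad \xi_c=x_c^2=1-A^2/n^2,\qquad x_c\ge0.8 .$$

Split each rate in Eq. (2) as $F=U+L$, where $U$ comes from $W$ and $L$ from $\xi<\xi_c$. The part $L$ is guided or travels outside the aperture, and is lost. The *collected rate* $C$ is the upward part of $U$, and the *efficiency* is $\eta=C/F$. Hence

$$C\le U,\qquad \eta\le\frac{U}{U+L}. \tag{3}$$

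For a ZPL that carries a small share of the total decay, the counts per excitation are proportional to $C$.

**The sum rule.** Let $\rho$ be any of the three measures. Put $\varphi(z,\xi)=\cos(\sqrt\xi z)$ for $\mu_s$ and $\mu_p$, and $\varphi(z,\xi)=\sin(\sqrt\xi z)/\sqrt\xi$ for $\nu_p$. Define

$$k(\xi,\zeta)=\frac2\pi\int_0^D\varphi(z,\xi)\varphi(z,\zeta)\,dz .$$

Consider the function equal to $\varphi(z,\zeta)$ on $|z|<D$ and zero elsewhere. By parity, its overlap with a mode $\psi$ of eigenvalue $\xi$ is $\pi k(\xi,\zeta)\psi(0)$ in the cosine case and $\pi k(\xi,\zeta)\psi'(0)$ in the sine case. Parseval's identity for two such functions gives

$$\int k(\xi,\zeta)\,k(\xi,\zeta')\,d\rho(\xi)=k(\zeta,\zeta'). \tag{4}$$

The right side does not depend on the stack.

Call the zeros $\xi_0<\xi_1<\cdots$ of $\Phi(\xi)=(\xi-\xi_c)k(\xi,\xi_c)$ the *nodes*. Define $m$ by $\xi_m=\xi_c$, and put

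$$w_j=1/k(\xi_j,\xi_j),\qquad \kappa_j(\xi)=w_jk(\xi,\xi_j).$$

Integration by parts gives

$$\Phi(\xi)=\tfrac2\pi\left[\varphi(D,\xi)\varphi'(D,\xi_c)-\varphi'(D,\xi)\varphi(D,\xi_c)\right].$$

The nodes are therefore the eigenvalues of $-\varphi''=\xi\varphi$ on $[0,D]$, with the given parity at 0 and the boundary condition at $D$ that $\varphi(\cdot,\xi_c)$ satisfies. They are real and simple, and $\kappa_j$ is proportional to $\Phi/(\xi-\xi_j)$. Orthogonality of the eigenfunctions and Eq. (4) give

$$\kappa_i(\xi_j)=\delta_{ij},\qquad \int\kappa_i\kappa_j\,d\rho=w_j\delta_{ij}. \tag{5}$$

In the cosine case, with $\operatorname{sinc}y=\sin y/y$,

$$\sqrt{\xi_j}\tan(D\sqrt{\xi_j})=x_c\tan(x_cD),\qquad w_j=\frac{\pi/D}{1+\operatorname{sinc}(2D\sqrt{\xi_j})}. \tag{6}$$

The lowest node may be negative.

## Limits on planar collection

All suprema below run over all planar antennas of clearance $d$. Define

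$$d_c=\frac{\lambda}{4\sqrt{n^2-A^2}},\qquad \Delta=(1-x_c)D,\qquad S_M=\frac{(M-1)(M-2)}{6M}.$$

**Result 1 (normal dipole).** If $\Delta\le1.1$, then with the nodes and weights of Eq. (6),

$$\sup C_v=\frac32(1-\xi_c)w_m,\qquad \sup\eta_v=\frac{(1-\xi_c)w_m}{\sum_{j\le m}(1-\xi_j)w_j}. \tag{7}$$

One sequence of antennas approaches both values. At $d=Md_c$, with $M$ a positive integer, they reduce to

$$\sup C_v=\frac{3x_c(1-\xi_c)}{M},\qquad \sup\eta_v=\frac{1-\xi_c}{1-\xi_c+(M-1)/2-\xi_cS_M}. \tag{8}$$

For the NV center at $A=0.85$, the condition on $\Delta$ holds up to $d=1.5$ μm.

**Result 2 (in-plane dipole).** Let $d=Md_c$ with $M$ odd and $\Delta<\pi$. Put

$$C_0=\frac{3x_c(1+\xi_c)}{2M},\qquad L_0=\frac{3x_c}{2M}\left[\frac{M-1}{2}+\xi_cS_M\right],\qquad \gamma=\left(\frac{1+x_c}{2x_c\operatorname{sinc}\Delta}\right)^2 .$$

Then

$$C_0\le\sup C_h\le\gamma C_0,\qquad \frac{C_0}{C_0+L_0}\le\sup\eta_h\le\frac{\gamma C_0}{\gamma C_0+L_0}. \tag{9}$$

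The upper bounds also hold at every larger clearance.

**Result 3 (critical depth).** For each of the two orientations, $\sup\eta=1$ if and only if $d\le d_c$.

This section proves the upper bounds. The next section constructs antennas that give the lower bounds.

### The unavoidable loss

**Lemma.** Let $g(\xi)=a+b(\xi_c-\xi)$ with $a,b\ge0$. For every antenna,

$$\int_{\xi<\xi_c}g\,d\rho\ \ge\ \sum_{j<m}g(\xi_j)w_j. \tag{10}$$

Equality is approached along any sequence of antennas for which $\rho([\xi_c,\xi_c+\tau])\ge w_m-o(1)$ with $\tau\to0$.

*Proof.* The function $\Phi$ is entire of order $1/2$. By Hadamard's theorem it is a constant times $(\xi-\xi_c)Q\Psi$, where

$$Q=\prod_{j<m}(\xi-\xi_j),\qquad \Psi=\prod_{j>m}\frac{\xi_j-\xi}{\xi_j-\xi_c}.$$

On $\xi<\xi_c$ define

$$f=\frac{g}{(\xi_c-\xi)\Psi^2}=\left(\frac{a}{\xi_c-\xi}+b\right)\prod_{j>m}\left(\frac{\xi_j-\xi_c}{\xi_j-\xi}\right)^2 .$$

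Every factor is nonnegative and has nonnegative derivatives of all orders, so the same is true of $f$.

Let $R$ be the polynomial of degree at most $2m-1$ that matches $f$ and $f'$ at $\xi_0,\dots,\xi_{m-1}$, with $R=0$ if $m=0$. The Hermite remainder is $f^{(2m)}Q^2/(2m)!$, with the derivative taken at an intermediate point. Hence $R\le f$ on $\xi<\xi_c$. The Newton form of $R$ has nonnegative coefficients, and all its nodes lie below $\xi_c$. Hence $R\ge0$ on $\xi\ge\xi_c$. It follows that

$$G=(\xi_c-\xi)R\Psi^2\le g\,\mathbf 1_{\xi<\xi_c}$$

on the whole real line, with equality at $\xi_0,\dots,\xi_{m-1}$.

The ratio $G/\Phi^2$ is a constant times $R/[(\xi-\xi_c)Q^2]$. Expanding the proper fraction $R/Q^2$ in partial fractions writes this ratio as a combination of $(\xi-\xi_j)^{-2}$ and $[(\xi-\xi_j)(\xi-\xi_c)]^{-1}$ with $j<m$. Thus $G$ is a combination of the functions $\kappa_j^2$ and $\kappa_j\kappa_m$. Evaluation at $\xi_j$ shows that the coefficient of $\kappa_j^2$ is $g(\xi_j)$. By Eq. (5), $\int G\,d\rho=\sum_{j<m}g(\xi_j)w_j$, which proves Eq. (10).

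For the last claim, note that $\kappa_m$ is proportional to $Q\Psi$. The two sides of Eq. (10) therefore differ by $\int B\kappa_m^2\,d\rho$, where

$$B=\text{const}\times(\xi_c-\xi)\,\frac{f\,\mathbf 1_{\xi<\xi_c}-R}{Q^2}.$$

The function $B$ is bounded. The zeros of $Q$ cancel, $g/\Psi^2$ is bounded on $\xi<\xi_c$, and $(\xi_c-\xi)R$ has degree at most $2m$. Also, $B\to0$ as $\xi$ decreases to $\xi_c$.

Since $\kappa_m(\xi_c)=1$, the interval $[\xi_c,\xi_c+\tau]$ exhausts the total $\int\kappa_m^2d\rho=w_m$ in the limit. The integral of $B\kappa_m^2$ then tends to zero both inside and outside that interval. ∎

### Normal dipoles

In the window, write $\xi=x^2$, $t=(x-x_c)/(1-x_c)\in[0,1]$ and $\delta=(x-x_c)D=t\Delta$. In the cosine case,

$$\kappa_m=\frac{\operatorname{sinc}\delta+\operatorname{sinc}(2x_cD+\delta)}{1+\operatorname{sinc}(2x_cD)}. \tag{11}$$

We use three elementary inequalities:

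$$1-\operatorname{sinc}y\le y^2/6,\qquad 1+\operatorname{sinc}y\ge0.78,\qquad |\operatorname{sinc}'y|\le1.1/y .$$

The last follows from $|\operatorname{sinc}'y|\le1/2$ when $y\le2.2$, and from $|\cos y-\operatorname{sinc}y|\le\sqrt{1+y^{-2}}$ otherwise. For $\Delta\le1.1$ and $x_c\ge0.8$ they give

$$1-\kappa_m\le\frac{t}{0.78}\left[\frac{\Delta^2}{6}+\frac{0.55(1-x_c)}{x_c}\right]\le0.44\,t .$$

Therefore

$$\kappa_m^2\ge1-0.88\,t\ge1-\frac{x+x_c}{1+x_c}\,t=\frac{1-\xi}{1-\xi_c}.$$

Integrating over $W$ and using Eq. (5) gives $U_v\le\frac32(1-\xi_c)w_m$. The Lemma with $g=1-\xi$ gives $L_v\ge\frac32\sum_{j<m}(1-\xi_j)w_j$. Equation (3) then yields the upper bounds in Eq. (7).

At $d=Md_c$ we have $x_cD=M\pi/2$. The nodes up to $\xi_c$ are $\sqrt\xi=x_c(M-2i)/M$ for $0\le i\le M/2$. Each has weight $2x_c/M$, halved if $\xi=0$. Hence

$$\sum_{j<m}w_j=\frac{2x_c}{M}\,\frac{M-1}{2},\qquad \sum_{j<m}\xi_jw_j=\frac{2x_c}{M}\,\xi_cS_M, \tag{12}$$

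and Eq. (7) becomes Eq. (8).

### In-plane dipoles

For odd $M$, the sine case has the same nodes as the cosine case, with weights $2x_c\xi_j/M$. The Lemma with $g=1$, applied to $\mu_s$ and $\nu_p$, gives $L_h\ge L_0$ through Eq. (12).

The sine kernel is

$$k(x^2,\xi_c)=\frac{D}{\pi xx_c}\left[\operatorname{sinc}\delta-\operatorname{sinc}(M\pi+\delta)\right].$$

Using $\sin(M\pi+\delta)=-\sin\delta$ and $M\pi+\delta=(x+x_c)D$, this kernel and Eq. (11) give the same function:

$$\kappa_m=\frac{2x_c}{x+x_c}\operatorname{sinc}\delta\ \ge\ \gamma^{-1/2}\quad\text{on }W .$$

By Eq. (5), each of the two measures gives $W$ a mass of at most $\gamma w_m$. Thus $U_h\le\gamma C_0$, which proves the upper bounds in Eq. (9).

Finally, let $d>d_c$. Then $\cos(x_cz)$ vanishes inside $(0,D)$, so Sturm's oscillation theorem gives $m\ge1$ in the cosine case. The Lemma bounds $L_v$ and $L_h$ below by positive constants independent of the stack. The antenna also has clearance $d_c$, so the $M=1$ bounds on $U$ apply. Hence $\sup\eta<1$, which is the "only if" part of Result 3.

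## Design of SiC planar antennas

### Mirrors that approach the limits

Fix a target value of $\xi$. In a layer of relative permittivity $e_i$, define

$$q_i=\sqrt{e_i-1+\xi},\qquad y_i=\begin{cases}q_i&\text{(s)}\\ e_i/q_i&\text{(p)}\end{cases},\qquad \sigma_i=y_i/q_i^2 .$$

A standing wave with tangential electric amplitude $\mathcal E$ has tangential magnetic amplitude $y_i\mathcal E$. A quarter wave of it, from node to antinode, contributes $\frac\pi4\sigma_i\mathcal E^2$ to the mode norm. Label the host 0, a high-index material 1 and a low-index material 2.

Continue the host field $\varphi(z,\xi)$ into a layer of material 1, at most half a wave thick, that ends on an antinode of the tangential electric field. Follow it with quarter-wave layers in the order 2, 1, 2, 1, and so on. Each pair multiplies the field by $-\alpha$, where $\alpha=y_2/y_1$.

If $\alpha<1$, then $\xi$ lies in a stop band, and two such mirrors support a bound mode with eigenvalue $\xi$. Let $N$ be the contribution of one mirror to its norm. The weight of the mode in $\rho$ is

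$$w=\left[k(\xi,\xi)+2N/\pi\right]^{-1}. \tag{13}$$

Take $\xi=\xi_c$, $e_2=\Lambda^2$ and $e_1=4\Lambda^2$, and let $\Lambda\to\infty$. Then $\alpha\to1/2$, the electric amplitude in the first layer stays bounded, and $\sigma_{1,2}=O(1/\Lambda)$. Hence $N\to0$ and $w\to w_m$.

For an in-plane dipole with odd $M$, both polarizations have an electric node at the host boundary. The first layer is then a quarter wave for both, so one stack serves $\mu_s$ and $\nu_p$ together.

To move the resonance into the interior of $W$, slightly lower the permittivity of the first low-index layer in each mirror. For normalized modes, first-order perturbation theory gives the shifts

$$-\int\delta e\,E^2dz\quad\text{(s)},\qquad \int\delta(1/e)\,(H'^2+\beta^2H^2)\,dz\quad\text{(p)}.$$

Both are positive, and the weights change continuously.

Now truncate the mirrors to $N_+$ pairs above and $N_-$ pairs below. As both numbers grow, the Green functions converge for non-real $\xi$, so the measures converge weakly. A small open interval $I\subset W$ around the resonance, with closure in the stop band, therefore carries at least the weight $w$ in the limit.

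Let $r_\pm$ be the reflection coefficients of the two mirrors, referred to $z=0$. On $I$, the downward power density is at most a constant times

$$\frac{|1\pm r_+|^2(1-|r_-|^2)}{|1-r_+r_-|^2}\le\frac{4(1-|r_-|^2)}{(1-|r_+|)^2}.$$

For fixed $N_+$, $|r_+|$ is bounded away from 1 on $I$, while $|r_-|\to1$ uniformly as $N_-\to\infty$. With a sufficiently thick lower mirror, all but an arbitrarily small part of the emission in $I$ goes into the objective.

A diagonal sequence of finite stacks thus collects the full weight $w_m$ from intervals shrinking to $\xi_c$. The rest of $W$ carries vanishing mass, by Eq. (5) and the positive lower bounds on $\kappa_m$ in $W$. The Lemma shows that $L$ tends to its lower bound. This proves the equalities in Result 1 and the lower bounds in Result 2.

At $M=1$ both efficiencies equal 1. These antennas also have every smaller clearance, which completes Result 3. ∎

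### Silicon and silica mirrors

The same construction can use silicon and silica, both of which are transparent at the NV lines. Let the resonance leave the stack at an angle whose sine in air is $u<A$. Put $x=\sqrt{1-u^2/n^2}$ and choose $d=M\lambda/(4nx)$, with $M$ odd for an in-plane dipole and even for a normal dipole. All mirror layers are then quarter waves.

Relative to the host, the electric amplitude in the first silicon and silica layers is $y_0/y_1$. It falls by a factor $\alpha$ in each later pair. Summing the geometric series shows that one mirror holds the same norm as $P$ quarter waves of host, where

$$P=\left(\frac{y_0}{y_1}\right)^2\frac{\sigma_1+\sigma_2}{\sigma_0(1-\alpha^2)} .$$

Equation (13) therefore reduces the ideal weight by the factor $M/(M+P)$. By the truncation argument above, the collected rates in the thick-mirror limit are at least

$$C_h=\frac{3x}{2}\left[\frac1{M+P_s}+\frac{x^2}{M+P_p}\right],\qquad C_v=\frac{3x(1-x^2)}{M+P_p}. \tag{14}$$

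## Predicted optical performance

Take $n=2.57$, $A=0.85$ and $\lambda=1240$ nm. Then $x_c=0.9437$ and $d_c=128$ nm. For other lines, the lengths scale with $\lambda$. On a c-plane wafer, axial NV centers have in-plane dipoles, while the lowest basal transitions are polarized mainly along the normal [2].

**Table 1.** Optima over all planar dielectric antennas, from Eqs. (8) and (9).

| $M$ | $d$ (nm) | $\sup C_v$ | $\sup\eta_v$ | $\sup C_h$ | $\sup\eta_h$ |
|---|---|---|---|---|---|
| 1 | 128 | 0.310 | 100% | 2.67–2.85 | 100% |
| 2 | 256 | 0.155 | 18.0% | | |
| 3 | 383 | 0.103 | 10.8% | 0.89–0.98 | 63–66% |
| 4 | 511 | 0.077 | 7.9% | | |
| 5 | 639 | 0.062 | 6.2% | 0.53–0.62 | 44–48% |

Enhancements are quoted relative to an emitter below a flat SiC surface. With Fresnel transmittances $T_{s,p}$, Simpson's rule gives

$$C_h^{\rm bulk}=\frac38\int_{x_c}^1(T_s+x^2T_p)\,dx=0.0327,\qquad C_v^{\rm bulk}=\frac34\int_{x_c}^1(1-x^2)T_p\,dx=0.00211 .$$

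The simulated baselines in Ref. [1] are 3.7% and 0.63%. The second exceeds the value 0.23% obtained even with $T_p=1$, so the Fresnel values are used here. The baselines of Ref. [1] would lower the in-plane enhancements below by 12% and the normal ones by a factor of three.

**Table 2.** Si/SiO₂ antennas with indices 3.48 and 1.45, from Eq. (14). At $u=0.3$, $P_s=1.65$ and $P_p=1.73$. At $u=0.8$, $P_p=2.48$.

| Dipole | $u$ | $M$ | $d$ (nm) | $C$ | Enhancement |
|---|---|---|---|---|---|
| in-plane | 0.3 | 1 | 121 | 1.10 | 34 |
| in-plane | 0.3 | 3 | 364 | 0.631 | 19 |
| in-plane | 0.3 | 5 | 607 | 0.442 | 13.5 |
| normal | 0.8 | 2 | 254 | 0.0617 | 29 |
| normal | 0.8 | 4 | 508 | 0.0426 | 20 |

For axial centers, all three in-plane designs exceed both the measured 2-fold and the simulated 8-fold pillar gains of Ref. [1]. The thickest does so with the emitter farther from every interface than in those pillars.

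An ensemble with Gaussian depth spread $s$ about the antinode retains a fraction $[1+e^{-2(2\pi nxs/\lambda)^2}]/2$ of the gain. For $s=70$ nm [2] this fraction is 0.6, and the $M=3$ design gives about an 11-fold ensemble enhancement.

For basal centers on a c-plane wafer, the limits favor pillars. The simulated 18-fold gain of Ref. [1] corresponds to 17% efficiency for a dipole tilted by 19°. Subtracting the largest possible in-plane contribution, $8\times3.7\%$ with weight $\sin^2 19^\circ$, leaves more than 15% for a normal dipole. Result 1 allows at most 10.8% for $d\ge3d_c$, a range that includes the 500 nm depth used there. If those simulations are accurate, the pillars outperform every planar dielectric antenna for a normal dipole at that depth.

A different crystal cut removes this disadvantage. In an a-plane membrane, as used for other SiC centers, one of the three basal orientations has its mirror plane, and hence its dipole, parallel to the layers. In the isotropic model, the $M=3$ design then gives $C=0.63$. This is about 118 times the c-plane bulk rate of a dipole tilted by 19°. A factor of 6 comes from the cut and a factor of 19 from the antenna.

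## Discussion

Results 1–3 replace a search over layer sequences with explicit formulas. For a normal dipole the optimization is solved exactly. For an in-plane dipole the remaining uncertainty in the optimal rate is 6–14% for $M\le5$. High collection by a half-wave cavity with ideal mirrors is well known [9,12]. The results here show that no dielectric stack, however many coupled resonators it contains, can maintain unit efficiency beyond $d_c$, and they quantify the loss at greater depth. The upper bounds hold at each wavelength, so they also constrain collection of the phonon sideband.

Several restrictions apply.

- The limits are approached only as the index contrast grows without bound. Table 2 gives the performance of available materials.
- The designs enhance a chosen ZPL, and their gains do not include changes in excitation.
- Collection is defined by angular acceptance. Thick mirrors enlarge the emitting spot, and fiber coupling is not treated.
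- The weak birefringence of SiC is neglected.
- Metals are excluded, because the p-polarized problem then loses its positive norm. The silver antennas of Refs. [7,8] are therefore outside the theorem.

No overall collection record is claimed. High-index lenses [5,6], curved collectors [13] and laterally confined cavities [14] can exceed the planar values. The formulas determine when such structures are necessary. For example, an NV center kept at least 383 nm from every interface cannot reach 66% efficiency with an in-plane dipole, or 11% with a normal dipole, in any flat dielectric stack at NA = 0.85.
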